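\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{The rate of convergence of cluster growth in the\\ Erd\H{o}s-R\'enyi forest fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the size $C^n_t$ of the cluster of a tagged vertex in the forest fire model of R\'ath and T\'oth, with $n$ vertices and lightning rate $\lambda$. Crane, Freeman and T\'oth proved that $C^n$ converges to an explosive branching process $C$ when $\lambda\to0$ and $n\lambda\to\infty$, under a third moment condition on the initial state.

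We remove the moment condition and determine the order of the error. For every initial graph, $C^n$ and $C$ can be coupled so that the probability that they are far apart in the Skorohod metric, and the expected time for which they are far apart, are $O(\lambda+1/(n\lambda))$. The constants do not depend on the initial graph. We prove a lower bound of the same order, again for every initial graph.
\end{abstract}

\section{Introduction}

In a forest fire model, clusters grow through the slow arrival of edges and are destroyed by rare lightning strikes. The balance between these effects can hold the system at a critical point although no parameter has been tuned, a phenomenon called self-organized criticality. R\'ath and T\'oth \cite{RT} proved that this happens on the complete graph. Crane, Freeman and T\'oth \cite{CFT} then identified the limiting evolution of the cluster of a typical vertex.

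These theorems restrict the initial state, and since they rest on compactness they give no estimate for a finite system. In this article we allow any initial graph and any lightning rate, and we find the order of magnitude of the error in the theorem of \cite{CFT}. The model and the results are stated in Sections \ref{modelsec} and \ref{growthsec}. Earlier work is discussed in Section \ref{litsec}.

\subsection{The Model and its Limiting Equations}\label{modelsec}

Fix $n\in\mathbb N$, $\lambda>0$ and an initial graph on $[n]=\{1,\dots,n\}$. Each pair of vertices receives edges at rate $1/n$, and each vertex is struck by lightning at rate $\lambda$, all independently. When a vertex is struck its cluster \emph{burns}: all edges of that cluster are deleted. A strike on a singleton also counts as a fire. Thus clusters of sizes $k$ and $l$ merge at rate $kl/n$, and a cluster of size $k$ burns at rate $\lambda k$. All processes are c\`adl\`ag. We write $v^n_k(t)$ for the fraction of vertices in clusters of size $k$, and we set
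\[
\eta=\lambda+\frac1{n\lambda}.
\]
The self-organized critical regime of \cite{RT,CFT} is exactly the regime $\eta\to0$. Note that $\eta\ge 2n^{-1/2}$.

By a \emph{solution} of the critical forest fire equations we mean a family of continuous functions $v_k:[0,\infty)\to[0,1]$, $k\geq1$, such that
\begin{equation}\label{ffe}
\dot v_k=\frac k2\sum_{l=1}^{k-1}v_lv_{k-l}-kv_k\quad\text{for }k\ge2,\qquad\quad\sum_{k\ge1}v_k=1 .
\end{equation}
By \cite[Theorem 1]{RT}, there is a unique solution when $v(0)$ is a probability vector with $\sum k^3v_k(0)<\infty$. The moment condition is not needed.

\begin{theorem}\label{wellposed}
For every probability vector $v(0)$, the system \eqref{ffe} has exactly one solution.
\end{theorem}

\begin{theorem}\label{hydro}
Let $T>0$ and $k\ge2$. There is $A=A(T,k)$ such that, for all $n$, all $\lambda$ and every initial graph, the solution with $v(0)=v^n(0)$ satisfies
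\[
\sup_{t\le T}\E|v^n_k(t)-v_k(t)|\le A\eta,\qquad \E\int_0^T\big(v^n_1(t)-v_1(t)\big)^2dt\le A\eta .
\]
\end{theorem}

\subsection{Cluster Growth}\label{growthsec}

Let $p$ be a uniform vertex, independent of the process, and let $C^n_t$ be the size of its cluster. As in \cite{CFT}, the state space is $E=\mathbb N$ with the metric $d_E(j,k)=|\iota(j)-\iota(k)|$, where $\iota(1)=0$ and $\iota(k)=1/k$ for $k\ge2$. The Skorohod distance between $E$-valued paths on $[0,T]$ is
\[
d_T(w,w')=\inf_\sigma\,\sup_{t\le T}\,\max\big\{|\sigma(t)-t|,\ d_E(w_{\sigma(t)},w'_t)\big\},
\]
where $\sigma$ ranges over increasing homeomorphisms of $[0,T]$.

\begin{defn}[\cite{CFT}]\label{Cdef}
Given a solution $v$, the process $C$ has initial law $v(0)$, jumps from $k$ to $k+l$ at rate $kv_l(t)$, and restarts from $1$ whenever it explodes.
\end{defn}

The next two theorems are our main result. In both, $C$ is built from the solution with $v(0)=v^n(0)$.

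\begin{theorem}\label{upper}
Let $T,\epsilon>0$. There is $A=A(T,\epsilon)$, nondecreasing in $T$, such that the following hold for all $n$, all $\lambda$ and every initial graph.
\begin{enumerate}
\item[(i)] There is a coupling of $C^n$ and $C$ with
\[
\Prob\big[d_T(C^n,C)>\epsilon\big]+\E\int_0^T\ind\{d_E(C^n_t,C_t)>\epsilon\}\,dt\ \le\ A\Big(\lambda+\frac1{n\lambda}\Big).
\]
\item[(ii)] There is a coupling with $\Prob\big[\sup_{t\le T}d_E(C^n_t,C_t)>\epsilon\big]\le A\sqrt\eta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
There are absolute constants $T_0,c,\eta_0>0$ with the following property. Let $\eta\le\eta_0$ and $\epsilon<1/12$. Then, for every initial graph and every coupling,
\[
\E\int_0^{T_0}\ind\{d_E(C^n_t,C_t)>\epsilon\}\,dt\ \ge\ c\Big(\lambda+\frac1{n\lambda}\Big).
\]
Moreover there is $T\le T_0$, depending on $n$, $\lambda$ and the initial graph, such that every coupling has $\Prob[d_T(C^n,C)>\epsilon]\ge c\eta$.
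\end{theorem}

The main theorem of \cite{CFT} is the case of the following corollary in which $v^n_1(0)\to v_1(0)$ and $\sum k^3v_k(0)<\infty$.

\begin{corollary}\label{nomoment}
Let $\lambda=\lambda_n$ satisfy $\lambda_n\to0$ and $n\lambda_n\to\infty$. Let $v(0)$ be any probability vector such that $v^n_k(0)\to v_k(0)$ for each $k\ge2$, and build $C$ from $v(0)$. Then $C^n$ and $C$ can be coupled so that $\Prob[\sup_{t\le T}d_E(C^n_t,C_t)>\epsilon]\to0$ for all $T,\epsilon>0$.
\end{corollary}

\begin{remark}
The hypothesis on the initial states in Corollary \ref{nomoment} says only that $C^n_0\to C_0$ in law in $E$, so it is also necessary. The initial graphs may have giant components.
\end{remark}

\begin{remark}
The error is smallest, of order $n^{-1/2}$, when $\lambda\asymp n^{-1/2}$. We do not claim that part (ii) of Theorem \ref{upper} is sharp. For the uniform distance, with no time change, our results place the optimal error between $c\eta$ and $A\sqrt\eta$, and its exact order remains open.
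\end{remark}

\subsection{Structure of the paper}

In Section \ref{limitsec} we show that the burnt mass $\Phi$ of a solution is determined by one condition: the lower envelope of the characteristic curves is zero. This condition is stable, uniformly in the initial data, if errors are measured through $\int\Phi$. In Section \ref{particlesec} we construct characteristic curves inside the finite model. In Section \ref{masssec} we show that they satisfy the envelope condition up to $O(\eta)$, and we deduce Theorem \ref{hydro}.

Theorem \ref{upper} and Corollary \ref{nomoment} are proved in Section \ref{couplingsec}. The difference $v^n_1-v_1$ can be of order $\sqrt\eta$ in mean square, so part (i) depends on cancellation over time. For this reason we obtain the coupling by duality. Theorem \ref{lower} is proved in Section \ref{lowersec}.

Throughout, $T$ and an integer $K\ge2$ are fixed. The letter $A$ and the notation $O(\cdot)$ denote constants that depend only on $T$ and $K$, are nondecreasing in $T$, and may change from line to line.

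\subsection{Relationships to earlier work}\label{litsec}

The closest extension of \cite{CFT} is due to Crane, R\'ath and Yeo \cite{CRY}. They treat initial states given by critical or subcritical age-driven inhomogeneous random graphs, and they also follow vertex ages and local graph structure. Their age equation is shown to be well posed in \cite{Cr2}, and the fixed point of \eqref{ffe} is studied in \cite{Cr1}. None of these papers gives a rate of convergence or allows general initial graphs.

More is known when burnt mass does not return. Normand and Zambotti \cite{NZ} proved uniqueness after gelation, for general initial data, for the Smoluchowski equation with multiplicative kernel. Our envelope condition is the analogue of the formula for the gel mass in that setting. For mean field frozen percolation \cite{R}, started from the empty graph with $(\log n)^{4/3}n^{-1/3}\ll\lambda\ll1$, R\'ath, Sz\H{o}ke and Yeo \cite{RSY} found Ornstein-Uhlenbeck fluctuations of size $(n\lambda)^{-1/2}$ for the surviving mass. Cepeda and Fournier \cite{CF} obtained rates for pure coagulation with kernels of homogeneity at most one.

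We use several earlier ideas. The particle representation in Section \ref{particlesec} is due to Martin and R\'ath \cite{MR}. The Burgers equation, its characteristics and the quantity followed in Lemma \ref{apriori} come from \cite{RT}. Lemma \ref{Clemma} extends results of \cite{CFT} to general initial data. The first step of Lemma \ref{lastexit} is a form of the observation in \cite{CRY} that surviving edges are independent given the ages.

\section{The Limiting Equations}\label{limitsec}

\subsection{Properties of the generating function}

Let $v$ be any solution of \eqref{ffe}. Its \emph{burnt mass} is $\Phi(t)=v_1(t)-v_1(0)+\int_0^tv_1$, which is continuous and at most $1+t$. For $s<t$ and any $L$, summing \eqref{ffe} gives
\[
\Phi(t)-\Phi(s)=\sum_{k\le L}\big(v_k(t)-v_k(s)\big)+\int_s^t\sum_{k\le L}\sum_{l>L-k}kv_kv_l .
\]
Letting $L\to\infty$ shows that $\Phi$ is nondecreasing.

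Put $U_t(x)=1-\sum_kv_k(t)e^{-kx}$ and $F=U_0$. By Dini's theorem $U$ is continuous on $[0,\infty)^2$, and $U_t(0)=0$. For $x>0$, with primes denoting derivatives in $x$,
\begin{equation}\label{burgers}
dU_t(x)=U_t(x)U_t'(x)\,dt-e^{-x}\,d\Phi(t),
\end{equation}
and this identity may be differentiated in $x$. Given $x,y>0$, solve
\begin{equation}\label{zcurve}
\dot z(t)=-U_t(z(t)),\qquad z(y)=x
\end{equation}
backwards on $[0,y]$. Then $x\le z\le x+y$, and \eqref{burgers} gives $d[U_t(z(t))]=-e^{-z(t)}d\Phi(t)$. In particular $\int_0^ye^{-z}d\Phi\le1$.

\begin{lemma}\label{apriori}
For $0<s<t$ and $x>0$,
\[
U_t(x)^2\le2(3+1/t)x,\qquad \frac{t-s}2-1\le\Phi(t)-\Phi(s)\le(3+1/s)(t-s).
\]
\end{lemma}

\begin{proof}
Along the curve \eqref{zcurve} let $P=U'$ and $Q=-U''$. Then $dP=P^2dt+e^{-z}d\Phi$ and $dQ=3PQ\,dt+e^{-z}d\Phi$, while $P^2\le Q$ by Cauchy-Schwarz. The first equation gives $P(0)\le1/y$. Also
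\[
d(P^3/Q)=(3P^2/Q-P^3/Q^2)e^{-z}d\Phi\le3e^{-z}d\Phi ,
\]
so at time $y$ we have $P^3/Q\le P(0)+3\le3+1/y$. This says that $U_y'\le(3+1/y)(1/U_y')'$. Integrating in $x$ gives $U_yU_y'\le3+1/y$, and integrating again gives the first claim.

Next, integrate \eqref{burgers} to obtain
\[
\int_0^h(U_t-U_s)\,dx=\frac12\int_s^tU_r(h)^2dr-(1-e^{-h})\big(\Phi(t)-\Phi(s)\big).
\]
Dividing by $h$ and letting $h\to0$ gives the upper bound. As $h\to\infty$ the left side tends to $\sum_k(v_k(s)-v_k(t))/k\le1$, which gives the lower bound.
\end{proof}

\subsection{Characteristic curves and their envelope}

For $a\ge0$, the \emph{characteristic} $(x_a,u_a)$ driven by $\Phi$ is the solution of
\begin{equation}\label{char}
x_a(t)=a-\int_0^tu_a(s)\,ds,\qquad u_a(t)=F(a)-\int_{(0,t]}e^{-x_a}\,d\Phi .
\end{equation}
We do not stop it when it reaches $0$. Let $\wt\Phi$ be any nondecreasing c\`adl\`ag function with $\wt\Phi(0)=0$ and $\wt\Phi(T)\le\kappa:=2+2T$. We write $(\wt x_a,\wt u_a)$ for the solution of \eqref{char} with $\wt\Phi$ in place of $\Phi$ and the same $F$. Since $\wt u_a\le1$ we have $\wt x_a\ge-T$ on $[0,T]$. So Picard iteration gives a unique solution, continuous in $a$ and bounded by $A$ when $a\le2T+1$.

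\begin{lemma}\label{envelope}
We have $x_a(t)\ge0$ for all $a,t\ge0$. For each $y>0$ there is $a\in[0,y]$ with $x_a(y)=u_a(y)=0$. The restriction $(\xi_y,q_y)$ of this characteristic to $[0,y]$ is the unique solution of
\begin{equation}\label{back}
\xi_y(t)=\int_t^yq_y(s)\,ds,\qquad q_y(t)=\int_t^ye^{-\xi_y}\,d\Phi ,
\end{equation}
and $q_y(t)=U_t(\xi_y(t))$. The curve \eqref{zcurve} converges to $\xi_y$ as $x\downarrow0$.
\end{lemma}

\begin{proof}
Let $a>0$. While $x_a>0$, the difference $\Delta=U_t(x_a)-u_a$ solves $\dot\Delta=U_t'(x_a)\Delta$ with $\Delta(0)=0$, so it vanishes. Hence $u_a=0$ at the first zero of $x_a$. Afterwards $u_a\le0$, so $x_a$ stays nonnegative. The case $a=0$ follows by continuity.

The pair $(z(t),U_t(z(t)))$ from \eqref{zcurve} is the characteristic with $a=z(0)$. As $x\downarrow0$, $z(0)$ decreases to a limit in $[0,y]$, and the limiting characteristic has the stated properties. Uniqueness for \eqref{back} follows from Gr\"onwall's inequality.
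\end{proof}

To compare the two driving functions, write $\nu(ds)=ds+d\Phi(s)$ and
\begin{equation}\label{ZYJ}
Z=\wt\Phi-\Phi,\qquad Y(t)=\int_0^tZ(s)\,ds,\qquad J(t)=|Y(t)|+\int_{(0,t]}|Y|\,(d\nu+d\wt\Phi).
\end{equation}
If $|g|\le A$ and $|dg|\le A(d\nu+d\wt\Phi)$, then integration by parts gives
\begin{equation}\label{parts}
\Big|\int_s^tg(r)Z(r)\,dr\Big|\le A\big(|Y(s)|+J(t)\big).
\end{equation}

\begin{lemma}\label{stability}
For $a\le2T+1$ and $t\le T$,
\[
\big|\wt x_a(t)-x_a(t)-e^{-\wt x_a(t)}Y(t)\big|\le A\int_0^tJ(s)\,ds .
\]
\end{lemma}

\begin{proof}
Drop the index $a$ and let $\zeta=\wt x-x-e^{-\wt x}Y$. We have
\[
u(t)-\wt u(t)=\int_{(0,t]}e^{-\wt x}dZ+\int_0^t(e^{-\wt x}-e^{-x})\,d\Phi .
\]
Integrating the first term by parts, we find that for almost every $t$,
\[
\dot\zeta(t)=-\wt u(t)e^{-\wt x(t)}Y(t)-\int_0^t\wt ue^{-\wt x}Z\,ds+\int_0^t(e^{-\wt x}-e^{-x})\,d\Phi .
\]
By \eqref{parts} and $|\wt x-x|\le|\zeta|+A|Y|$, this is at most $A(J(t)+\sup_{s\le t}|\zeta(s)|)$ in absolute value. Now apply Gr\"onwall's inequality.
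\end{proof}

\begin{lemma}\label{compact}
Let $v(0)$ be a probability vector, and let $v^{(j)}$ be solutions with $v^{(j)}_k(0)\to v_k(0)$ for each $k\ge2$. Then a subsequence converges in $\ell^1$, locally uniformly on $(0,\infty)$, to a solution with initial value $v(0)$.
\end{lemma}

\begin{proof}
For $k\ge2$ the functions $v_k^{(j)}$ are $k$-Lipschitz. Pass to a subsequence along which they converge locally uniformly on $[0,\infty)$ and $v^{(j)}_1(0)\to v_1(0)-\theta$, where $\theta\ge0$. Lemma \ref{apriori} makes the laws $v^{(j)}(t)$ tight, uniformly in $j$ and in $t$ bounded away from $0$. We therefore get the stated convergence, to a limit satisfying \eqref{ffe} on $(0,\infty)$.

It remains to check that $v_1(0+)=v_1(0)$. Fatou's lemma gives $\limsup_{t\downarrow0}v_1(t)\le v_1(0)$. For the other direction, Lemma \ref{envelope} gives $0\le a-tF^{(j)}(a)+t\Phi^{(j)}(t)$, and $\lim_jF^{(j)}(a)\ge\theta$ for every $a>0$. Letting $j\to\infty$ and then $a\downarrow0$ gives $\lim_j\Phi^{(j)}(t)\ge\theta$. That is, $v_1(t)+\int_0^tv_1\ge v_1(0)$.
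\end{proof}

\begin{proof}[Proof of Theorem \ref{wellposed}]
Solutions exist for finitely supported data by \cite[Theorem 1]{RT}, and hence for all data by Lemma \ref{compact}.

Let $\Phi$ and $\wt\Phi$ be the burnt masses of two solutions with the same initial value. By Lemma \ref{envelope}, for each $t$ the difference $\wt x_a(t)-x_a(t)$ is nonnegative for one $a\le t$ and nonpositive for another. Lemma \ref{stability} then gives
\[
|Y(t)|\le A\int_0^tJ(s)\,ds\le A\int_0^t\sup_{r\le s}|Y(r)|\,ds .
\]
Thus $Y=0$ and $\Phi=\wt\Phi$. The burnt mass determines $v_1,v_2,\dots$ in turn.
\end{proof}

\subsection{The limiting cluster process}

\begin{lemma}\label{Clemma}
For $t<y$,
\[
\Prob[C\text{ does not explode in }(t,y]\mid C_t=k]=e^{-k\xi_y(t)} .
\]
Moreover $\Prob[C_t=k]=v_k(t)$ for all $t$ and $k$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first explosion after $t$, and let $z$ solve \eqref{zcurve}. The bounded process $e^{-z(s)C_s}\ind\{s<\tau\}$ has zero drift, and it tends to $0$ as $s\uparrow\tau$ because $z\ge x>0$. It is therefore a martingale, and $e^{-kz(t)}=\E[e^{-xC_y};\tau>y\mid C_t=k]$. Let $x\downarrow0$.

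Let $\Phi^C(t)\le1+t$ be the mean number of explosions by time $t$. Decomposing at the last explosion before $y$ gives $F(\xi_y(0))=\int_{(0,y]}e^{-\xi_y}d\Phi^C$. By Lemma \ref{envelope}, $\Phi$ satisfies the same identity. So $R=\Phi^C-\Phi$ satisfies $R(y)=\int_0^yRq_ye^{-\xi_y}ds$, and Gr\"onwall's inequality gives $R=0$. The forward equations for $\Prob[C_t=k]$ now form a triangular linear system of which $v$ is a solution.
\end{proof}

\section{Characteristic Curves in the Finite Model}\label{particlesec}

From now on $v(0)=v^n(0)$ and $\eta\le1$, since our upper bounds are trivial when $\eta>1$. Let $\mc F_t$ be generated by the mergers and fires up to time $t$. The \emph{mass} of a cluster $B$ is $m_B=|B|/n$, and $M_t$ is the largest mass at time $t$. Let $\Phi^n(t)$ be the total mass of the fires in $[0,t]$. We use the notation \eqref{ZYJ} with
\[
\wt\Phi=\Phi^n\wedge\kappa,\qquad\text{and we set}\qquad\Omega_0=\{\Phi^n(T)\le\kappa\}.
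\]
Between two of its burnings, a vertex receives an edge or is itself struck. So $n\Phi^n(T)$ is at most $n$, plus twice the number of edge arrivals, plus the number of strikes. Thus $\Phi^n(T)$ is bounded by a variable with mean at most $\kappa-1$ and variance at most $3T/n$, and
\begin{equation}\label{cap}
\Prob[\Omega_0^c]\le A/n,\qquad\|\Phi^n(T)-\wt\Phi(T)\|_2\le An^{-1/2}.
\end{equation}

We measure errors in the weak $L^2$ norm $\|V\|_*=\sup\E[|V|;G]/\Prob[G]^{1/2}$, where the supremum is over events $G$ of positive probability. It satisfies Minkowski's integral inequality and $\E|V|\le\|V\|_*\le\|V\|_2$. It lies within a factor $2$ of $\sup_{\beta>0}\beta\,\Prob[|V|>\beta]^{1/2}$.

\subsection{The particle representation}

Give each initial cluster $B$ an independent \emph{height} $X_B$, exponential with rate $|B|$. Let $\ell_B$ be the total mass strictly below $B$. Each cluster descends at speed $\lambda+\ell_B$. When two clusters meet they merge. When a cluster reaches $0$ it burns, and its vertices become singletons with fresh independent heights, exponential with rate $1$.

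\begin{prop}[Martin and R\'ath {\cite[Section 6.3.1]{MR}}]\label{rep}
The mergers and fires of this system have the same law as in the forest fire model. Given $\mc F_t$, the heights at time $t$ are independent, and $X_B$ is exponential with rate $|B|$.
\end{prop}

\begin{proof}
We include the short argument. The initial density of the heights is $\prod_B|B|e^{-|B|X_B}$. Until the first event the motion is a translation on each region where the order of the heights is fixed, and the backward motion preserves that region. In every region $\sum|B|X_B$ decreases at the same rate $\Lambda=\lambda n+\sum_{\{B,B'\}}|B||B'|/n$. So the density at time $t$, on the event that nothing has happened, is $e^{-\Lambda t}$ times the initial density.

Apart from this factor and the factors of the other clusters, the flux through $\{X_B=0\}$ is $\lambda|B|$. If $B,B'$ have sizes $k,l$, the flux through $\{X_B=X_{B'}\in dx\}$, summed over their two possible orders, is
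\[
\Big(\frac kn+\frac ln\Big)kl\,e^{-(k+l)x}dx=\frac{kl}n\cdot(k+l)e^{-(k+l)x}dx .
\]
Thus the first event occurs with the correct rates, and given its time and type the heights again have the stated law. Now use induction.
\end{proof}

Number the successive burnings of vertices by $j=1,2,\dots$, using the vertex labels to order them within a fire. Let $s_j$ be the time of the $j$th burning and $H_j$ the new height.

A \emph{tracer} is a massless point $X^b(t)$, started at height $b\ge0$. It descends at speed $\lambda+\ell(t)$, where $\ell(t)$ is the mass strictly below it. If it meets a cluster it therefore stays attached to it. We write $m(t)$ for the mass of that cluster, with $m(t)=0$ if there is none. The tracer \emph{dies} on reaching $0$ and then stays there.

Let $F^n(b)$ be the initial mass at heights at most $b$. We give the tracer any initial \emph{rank} $r(0)\in[F^n(b-),F^n(b)]$ and set
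\begin{equation}\label{rank}
r(t)=r(0)-\frac1n\#\{j:s_j\le t,\ H_j>X^b(s_j)\}=r(0)-\int_{(0,t]}e^{-X^b}d\Phi^n-R_b(n\Phi^n(t)),
\end{equation}
where $R_b(i)=\frac1n\sum_{j\le i}\big(\ind\{H_j>X^b(s_j)\}-e^{-X^b(s_j)}\big)$.

Finally, let $q^n_y(t)$ be the fraction of vertices that burn at least once in $(t,y]$, and let
\[
\xi^n_y(t)=\int_t^y\big(\lambda+q^n_y(s)\big)\,ds .
\]

\begin{lemma}\label{tracer}
\begin{enumerate}
\item[(a)] The map $b\mapsto X^b(t)$ is nondecreasing and $1$-Lipschitz.
\item[(b)] Before a tracer dies, $\ell$ is nonincreasing, $m$ is nondecreasing and $\ell\le r\le\ell+m$. From its death onwards $r\le0$.
\item[(c)] Suppose that no fire occurs at time $y$. Then on $[0,y]$ the curve $\xi^n_y$ is a tracer with $m=0$ and $r=q^n_y$. A vertex avoids burning in $(t,y]$ if and only if its height at time $t$ exceeds $\xi^n_y(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
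Part (a) holds because speed is a nondecreasing function of height.

For (b), note that between fires $r$ is constant, $\ell$ can only decrease, and $m$ and $\ell+m$ can only increase. At a fire that the tracer survives, $r$ and $\ell+m$ both decrease by the mass placed strictly above the tracer, and $\ell$ decreases by at least that much. When the tracer dies, all the mass $\ell+m$ burns and is placed above it.

For (c), run the tracer equation backwards from height $0$ at time $y$. In reversed time the distance from this curve to any cluster does not decrease, and burnt clusters reappear at height $0$, strictly below it. So the curve meets no cluster. The vertices below it at time $t$ must burn by time $y$, and those above it cannot. Hence $r=\ell=q^n_y$, and the curve is $\xi^n_y$.
\end{proof}

\subsection{Three fluctuation estimates}

We use the following standard inequality. If $X_i$ are finitely many independent variables and $w_i$ are real numbers, then
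\begin{equation}\label{maximal}
\E\sup_{a\ge b}\Big|\sum_iw_i\big(\ind\{X_i>a\}-\Prob[X_i>a]\big)\Big|^2\le16\sum_iw_i^2\,\Prob[X_i>b].
\end{equation}
To see this, symmetrize with random signs, condition on the $X_i$, list them in decreasing order and apply Doob's inequality.

If there are large initial clusters then $F^n$ need not be uniformly close to its mean $F$. We use instead the L\'evy distance $\varrho\le1$ between these distribution functions. It is the infimum of those $h$ for which $F(a-h)-h\le F^n(a)\le F(a+h)+h$ for all real $a$. If $r(0)\in[F^n(b-),F^n(b)]$ and $a+F(a)=b+r(0)$, then
\begin{equation}\label{match}
|a-b|=|F(a)-r(0)|\le\varrho .
\end{equation}
We say that such a tracer is \emph{matched} with $a$. Every $a\ge0$ is matched with a tracer, and conversely.

\begin{lemma}\label{levy}
We have $\|\varrho\|_*\le An^{-1/2}$.
\end{lemma}

\begin{proof}
For $a,h\ge0$ let $G_h(a)=\sum_Bm_Be^{-|B|h}\ind\{X_B>a\}$, summed over the initial clusters. Its mean is $1-F(a+h)$. For these weights the right side of \eqref{maximal} is $16F'(b+2h)/n$. Define
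\[
\Theta_h=\sup_{a\ge0}\frac{|G_h(a)-\E G_h(a)|}{1+F'(a+2h)} .
\]
Applying \eqref{maximal} on each half-line $\{a\geq 0:1+F'(a+2h)\le2^j\}$ gives
\[
\|\Theta_h\|_2\le\sum_{j\ge1}2^{1-j}\cdot4\cdot2^{j/2}n^{-1/2}\le An^{-1/2}.
\]
Suppose that $\Theta_0,\Theta_h\le h$. Since $F$ is concave,
\begin{align*}
F^n(a)&\ge F(a)-hF'(a)-h\ge F(a-h)-h&&(a\ge h),\\
F^n(a)&\le1-G_h(a)\le F(a+h)+hF'(a+2h)+h\le F(a+2h)+h&&(a\ge0).
\end{align*}
Hence $\Prob[\varrho>2h]\le A/(nh^2)$.
\end{proof}

\begin{lemma}\label{chaining}
Let $R^*=\sup_{b\le2T+1}\max_{i\le\kappa n}|R_b(i)|$. Then $\|R^*\|_2\le An^{-1/2}$.
\end{lemma}

\begin{proof}
The value $X^b(s_j)$ is determined by the initial heights and $H_1,\dots,H_{j-1}$, so $R_b$ is a martingale. By Lemma \ref{tracer}(a), the increments of $R_{b+h}-R_b$ have conditional variance at most $h/n^2$, and they are bounded by $1/n$. Burkholder's inequality \cite{Bu} states that a martingale $N$ started at $0$ satisfies $\E\max|N|^4\le A(\E\langle N\rangle^2+\E\max|\Delta N|^4)$. For $h\ge1/n$ it gives
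\[
\E\max_{i\le\kappa n}|R_{b+h}(i)-R_b(i)|^4\le Ah^2/n^2 .
\]
The maximum over the $A/h$ neighbouring pairs of a grid of mesh $h$ therefore has $L^4$ norm at most $Ah^{1/4}n^{-1/2}$. Start from $R_0=0$ and sum over $h=1,\frac12,\frac14,\dots$, stopping at the first $h\le n^{-1/2}$. This bounds the maximum over the finest grid. If $b'\in[b,b+h]$, then Lemma \ref{tracer}(a) gives $R_{b+h}-\kappa h\le R_{b'}\le R_b+\kappa h$, which covers the remaining points.
\end{proof}

Call a cluster \emph{dominant} if $m_B>\ell_B$ and $X_B<n^{-1/2}$. By Lemma \ref{tracer}(b), once the cluster of a tracer is dominant it remains so until it burns.

\begin{lemma}\label{nondominant}
There is a process $W_t\ge0$ with $\E W_t^2\le A/n$ and the following property. Follow any tracer before its death, or any vertex between two burnings, over a time interval $I$, and let $m(t)$ be the mass of its cluster. Then
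\[
\int_Im(t)\,\ind\{\text{the cluster is not dominant}\}\,dt\le\int_IW_t\,dt+3n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Summing over the clusters at time $t$, set
\[
W_t^2=\sum_Bm_B^2\,\ind\big\{X_B\ge n^{-1/2},\ \ell_B\le(\sqrt nX_B)^{3/2}m_B\big\}.
\]
A cluster that is not dominant has $m_B\le W_t+\ell_B\min\{1,(\sqrt nX_B)^{-3/2}\}$. Its speed is at least $\ell_B$, and $\int_0^\infty\min\{1,s^{-3/2}\}\,ds=3$. This gives the integral bound.

To bound $\E W_t^2$, condition on $\mc F_t$ and let $x>0$, $L\ge1$. Given the other heights, the event $\{\ell_B\le Lm_B\}$ is decreasing in $X_B$. So
\[
\Prob[X_B\ge x,\ \ell_B\le Lm_B]\le e^{-nm_Bx}\,\Prob[\ell_B\le Lm_B].
\]
At most $2L+1$ clusters have both $m_B\in[\mu,2\mu)$ and $\ell_B\le Lm_B$, as one sees by considering the highest of them. Summing over dyadic $\mu$,
\[
\E\sum_Bm_B^2\ind\{X_B\ge x,\ \ell_B\le Lm_B\}\le(2L+1)\sum_\mu4\mu^2e^{-n\mu x}\le\frac{AL}{(nx)^2}.
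\]
Take $x=2^in^{-1/2}$ and $L=2^{3(i+1)/2}$, and sum over $i\ge0$.
\end{proof}

We collect these errors in one random variable,
\begin{equation}\label{noise}
\mc N=\lambda+n^{-1/2}+\varrho+R^*+\int_0^TW_t\,dt+\ind_{\Omega_0^c},\qquad\text{so that}\qquad\|\mc N\|_*\le A\eta .
\end{equation}
For a quantity bounded by $A$, an estimate of the form $O(\mc N)$ needs to be checked only on $\Omega_0$.

\section{Convergence of the Environment}\label{masssec}

\subsection{The burnt mass}

We first show that the characteristics driven by $\wt\Phi$ almost satisfy Lemma \ref{envelope}.

\begin{prop}\label{approx}
\begin{enumerate}
\item[(i)] For each $y\le T$, almost surely there is $a\le2T+1$ with $\wt x_a(y)\le A\mc N$.
\item[(ii)] For each $a\le T$, the variable $D_a=\max\{0,-\min_{t\le T}\wt x_a(t)\}$ has $\|D_a\|_*\le A\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the tracer matched with $a$, and let $\tau$ be its time of death. In both uses below it starts at height at most $2T+1$. Compare \eqref{char} with \eqref{rank}, using \eqref{match} and $|\ell-r|\le m$. On $\Omega_0$, Gr\"onwall's inequality gives
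\begin{equation}\label{follow}
|X(t)-\wt x_a(t)|+|r(t)-\wt u_a(t)|\le A\Big(\mc N+\int_0^tm(s)\,ds\Big),\qquad t\le\tau\wedge T .
\end{equation}
Part (i) follows by applying this to $\xi^n_y$, which starts at height at most $2T$ and has $m=0$.

For (ii), let $t_1$ be the first time at which the tracer is dead or attached to a dominant cluster, or $T$ if that is sooner. By Lemma \ref{nondominant} there is a constant $A_1\ge1$ such that, on $\Omega_0$, the left side of \eqref{follow} is at most $A_1\mc N$ for $t\le t_1$. Fix $\beta\in(0,1]$ and work on the event $\{A_1\mc N<\beta\}$, which lies in $\Omega_0$. Let $\sigma$ be the first time at which $\wt x_a=-\beta$, or $T$ if that is sooner. Then $\sigma\ge t_1$. If $t_1=T$ then $D_a\le\beta$, so suppose that $t_1<T$.

Since $X(t_1)\le n^{-1/2}$, we have $\wt x_a(t_1)\le A\mc N$. If $t>t_1$ and $\wt u_a(t)>0$, then $\wt x_a$ decreases on $[t_1,t]$, so $e^{-X}-e^{-\wt x_a}\le A\mc N$ there. Comparing \eqref{char} and \eqref{rank} on this interval gives $\wt u_a(t)\le r(t)+A\mc N$. By Lemma \ref{tracer}(b) and dominance,
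\begin{equation}\label{speed}
\wt u_a(t)\le2M_t\ind\{t<\tau\}+A\mc N\qquad\text{for all }t\in(t_1,T].
\end{equation}

Let $\sigma'$ be the first time after $\sigma$ at which a cluster of maximal mass burns. Between $t_1$ and $\tau$ only clusters below the tracer can burn, and they are strictly lighter than the cluster of the tracer. Hence $\tau\le\sigma'$, and \eqref{speed} gives
\[
D_a\le A\beta+2\int_\sigma^{\sigma'}M_t\,dt .
\]
Now $\wt x_a$ is a function of the past of $\Phi^n$, so $\sigma$ is a stopping time for $(\mc F_t)$. In that filtration, clusters of maximal mass burn at rate at least $n\lambda M_t$. Thus $\Prob[\int_\sigma^{\sigma'}M_t\,dt>\beta]\le e^{-n\lambda\beta}$, and
\[
\Prob[D_a>A\beta]\le\Prob[A_1\mc N\ge\beta]+e^{-n\lambda\beta}\le A\eta^2/\beta^2 .
\]
As $D_a\le T$, the range $\beta\le1$ suffices.
\end{proof}

\begin{prop}\label{mass}
We have $\sup_{t\le T}\|J(t)\|_*\le A\eta$ and $\big\|\int_0^TZ^2dt\big\|_*\le A\eta$.
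\end{prop}

\begin{proof}
Let $\theta(t)=\sup_{s\le t}\|Y(s)\|_*$. We claim that
\begin{equation}\label{square}
\Big\|\int_0^tZ^2ds\Big\|_*\le A\theta(t).
\end{equation}
Write $\int_0^tZ^2ds=2\int_0^\kappa(G_q^-+G_q^+)\,dq$, where
\[
G_q^-=\int_0^t(\Phi-q)\ind\{\wt\Phi\le q<\Phi\}\,ds,\qquad G_q^+=\int_0^t(q-\Phi)\ind\{\Phi<q\le\wt\Phi\}\,ds .
\]
Fix $q$ and $\beta>0$. Let $t_0=\inf\{s:\Phi(s)>q\}$, and let $t_1\le t$ satisfy $\int_{t_0}^{t_1}(\Phi-q)\,ds=\beta$ with $t_1>t_0$. If there is no such time then $G_q^-\le\beta$. Both times are deterministic. Since $\wt\Phi$ is monotone, $G_q^->\beta$ forces $\wt\Phi\le q$ on $[t_0,t_1]$, and hence $Y(t_0)-Y(t_1)\ge\beta$. Therefore $\Prob[G^-_q>\beta]\le4\theta(t)^2/\beta^2$. The same argument applies to $G_q^+$, working backwards from $\sup\{s\le t:\Phi(s)<q\}$. Minkowski's inequality now gives \eqref{square}.

Integration by parts gives
\[
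\int_{(0,t]}|Y|\,d\wt\Phi=\int_0^t|Y|\,d\Phi+\int_{(0,t]}|Y|\,dZ\le\int_0^t|Y|\,d\Phi+\kappa|Y(t)|+\int_0^tZ^2ds .
\]
Since $\nu$ is deterministic, it follows that $\|J(t)\|_*\le A\theta(t)$.

Now apply Lemma \ref{stability} twice. With $a=\xi_t(0)$ we have $\wt x_a(t)-x_a(t)\ge-D_a$. With $a$ from Proposition \ref{approx}(i) we have $\wt x_a(t)-x_a(t)\le A\mc N$, because $x_a\ge0$. Hence
\[
|Y(t)|\le A\Big(D_{\xi_t(0)}+\mc N+\int_0^tJ(s)\,ds\Big).
\]
Taking norms gives $\theta(t)\le A\eta+A\int_0^t\theta(s)\,ds$, so $\theta(T)\le A\eta$.
\end{proof}

\subsection{Cluster densities and backward characteristics}

Write $\delta_k=v^n_k-v_k$. Theorem \ref{hydro} follows from Proposition \ref{mass} and the next lemma, because $\delta_1-Z$ is bounded.

\begin{lemma}\label{densities}
For $t\le T$ we have $\|\delta_1(t)-Z(t)\|_*\le A\eta$, and $\|\delta_k(t)\|_*\le A\eta$ for $2\le k\le K$.
\end{lemma}

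\begin{proof}
For $k\le K$ the transition rates give
\begin{equation}\label{finiteeq}
v^n_k(t)=v_k(0)+\int_0^t\Big(\frac k2\sum_{l<k}v^n_lv^n_{k-l}-k(1+\lambda)v^n_k+O(1/n)\Big)ds+\ind\{k=1\}\Phi^n(t)+N_k(t).
\end{equation}
Here $N_k$ is a martingale with jumps at most $2k/n$, occurring at rate at most $2n$. So $\|N_k(t)\|_2\le A\eta$. In the rest of this proof, $\mathrm{err}$ denotes a process with $\sup_t\|\mathrm{err}(t)\|_*\le A\eta$.

By \eqref{cap}, the process $\rho=\delta_1-Z$ satisfies $\rho(t)=-Y(t)-\int_0^t\rho\,ds+\mathrm{err}$. Gr\"onwall's inequality gives the first claim. For $k\ge2$,
\[
\delta_k(t)=\int_0^t\Big(k\sum_{l<k}v_{k-l}\delta_l+\frac k2\sum_{l<k}\delta_l\delta_{k-l}-k\delta_k\Big)ds+\mathrm{err}.
\]
By induction on $k$, this equals $k\int_0^t(v_{k-1}Z-\delta_k)\,ds+\ind\{k=2\}\int_0^tZ^2ds+\mathrm{err}$. Since $|dv_{k-1}|\le A\,d\nu$, we conclude by \eqref{parts}, Proposition \ref{mass} and Gr\"onwall's inequality.
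\end{proof}

For $0\le k\le K$ and $0\le t\le y\le T$, define
\begin{equation}\label{Sdef}
S_k(t,y)=\sum_{l>K-k}v_l(t)e^{-(k+l)\xi_y(t)}=e^{-k\xi_y(t)}\Big(1-q_y(t)-\sum_{l\le K-k}v_l(t)e^{-l\xi_y(t)}\Big).
\end{equation}
By Lemma \ref{Clemma}, $kS_k(t,y)$ is the rate at which $C$ jumps from $k$ to above $K$ at time $t$ and then survives until $y$. Let $S^n_k$ be the last expression in \eqref{Sdef} with $\xi^n,q^n,v^n$ in place of $\xi,q,v$.

Call a deterministic function of $(t,y)$ \emph{regular} if it is bounded by $A$ and changes by at most $A\nu([s,s'])$ when either variable moves from $s$ to $s'$. Call a random function $V(t,y)$ \emph{negligible} if $\E|V(t,y)|\le A(\eta+\E Z(t)^2+\E Z(y)^2)$.

\begin{lemma}\label{expansion}
There are regular functions $\alpha_k,\beta_k$ such that
\[
S^n_k(t,y)-S_k(t,y)-\alpha_k(t,y)Z(t)-\beta_k(t,y)Z(y)
\]
is negligible.
\end{lemma}

\begin{proof}
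Fix $y$ and omit it from the notation. Put $\mc E(t)=\mc N+|Y(t)|+J(y)$. This is negligible, and $\int_t^y\mc E\,d\nu\le A\mc E(t)$. By Lemma \ref{tracer}(c) and \eqref{rank}, almost surely $q^n(t)=\int_{(t,y]}e^{-\xi^n}d\wt\Phi+O(\mc N)$. Subtract \eqref{back} and integrate by parts. On $\Omega_0$ we have $|dq^n|\le d\wt\Phi$, so \eqref{parts} applies to $g=(\lambda+q^n)e^{-\xi^n}$, and we obtain
\begin{equation}\label{qdiff}
q^n(t)-q(t)=Z(y)-e^{-\xi^n(t)}Z(t)+\int_t^y(e^{-\xi^n}-e^{-\xi})\,d\Phi+O(\mc E(t)).
\end{equation}
Integrating, and using \eqref{parts} again,
\[
\xi^n(t)-\xi(t)=(y-t)Z(y)+\int_t^y(s-t)\big(e^{-\xi^n(s)}-e^{-\xi(s)}\big)\,d\Phi(s)+O(\mc E(t)).
\]
Gr\"onwall's inequality gives $|\xi^n-\xi|\le A(|Z(y)|+\mc E)$. As $\xi^n-\xi$ is bounded, its square is $O(Z(y)^2+\mc E)$. We may therefore linearize the exponential. A second use of Gr\"onwall's inequality gives
\[
\xi^n(t)-\xi(t)=h(t,y)Z(y)+O\big(Z(y)^2+\mc E(t)\big),
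\]
where $h$ solves $h(t,y)=y-t-\int_t^y(s-t)e^{-\xi_y(s)}h(s,y)\,d\Phi(s)$. Substituting in \eqref{qdiff}, we find that up to a negligible term
\[
q^n(t)-q(t)=\Big(1-\int_t^ye^{-\xi(s)}h(s,y)\,d\Phi(s)\Big)Z(y)-e^{-\xi(t)}Z(t).
\]

The functions $\xi,q,h$ are regular. In $t$ this is immediate from their equations. In $y$ it follows by subtracting the equations for two values of $y$ and applying Gr\"onwall's inequality. The $v_l$ with $l\le K$ are also regular. Finally, $S_k$ is a smooth function of the bounded quantities $\xi,q,v_1,\dots,v_K$. Taylor's theorem and Lemma \ref{densities} complete the proof.
\end{proof}

\section{Coupling}\label{couplingsec}

Put $\wh k=k$ for $k\le K$ and $\wh k=1$ for $k>K$. If $\wh j=\wh k$ then $d_E(j,k)<1/K$. The censored processes $\wh C^n$ and $\wh C$ jump finitely often in $[0,T]$. We identify each with its \emph{record}, which consists of its successive states and its jump times $t_1\le\dots\le t_i$ in $[0,T]$. For two records with the same sequence of states let $D(\omega,\omega')=\min\{1,\sum_j|t_j-t_j'|\}$, and otherwise let $D=1$. This makes the space of records complete and separable.

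\begin{prop}\label{weak}
Let $f$ be a measurable function on records with $|f|\le1$. Then
\[
|\E f(\wh C^n)-\E f(\wh C)|\le A\sqrt\eta .
\]
If $f$ is also $1$-Lipschitz for $D$, the bound improves to $A\eta$.
\end{prop}

We prove this by evaluating the value function of $C$ along the path of $C^n$.

\subsection{The backward equation}

Let $\omega$ be a record with no jump after time $t$. Append a jump to $\wh k$ at time $t$, unless $\omega$ already ends in $\wh k$. Then append the jumps of $\wh C$ in $(t,T]$, started from $C_t=k$. Let $g_k(t,\omega)$ be the expected value of $f$ on the resulting record. If $\omega$ ends in $k$, decomposing at the first jump shows that $g_k(\cdot,\omega)$ is Lipschitz, with
\[
\partial_tg_k=-k\sum_{l\geq1}v_l(t)(g_{k+l}-g_k)
\]
for almost every $t$. Let $\omega^t$ be $\omega$ with a jump to $1$ appended at time $t$, if one is needed. For $y\ge t$ set
\begin{equation}\label{Gamma}
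\Gamma(t,y,\omega)=-\sum_{l\geq1}v_l(y)(g_{1+l}-g_1)(y,\omega^t).
\end{equation}
This is the derivative of $y\mapsto g_1(y,\omega^t)$, and $|\Gamma|\le2$. From a state $j>K$, the record does not change before the next explosion. So Lemma \ref{Clemma} gives
\begin{equation}\label{large}
g_j(t,\omega)=g_1(t,\omega)+\int_t^T\Gamma(t,y,\omega)e^{-j\xi_y(t)}dy,\qquad j>K .
\end{equation}
For $\omega$ ending in $k$, the backward equation therefore becomes
\begin{equation}\label{backward}
\partial_tg_k+k(g_1-g_k)+k\sum_{l\le K-k}v_l(t)(g_{k+l}-g_1)+k\int_t^T\Gamma(t,y,\omega)S_k(t,y)\,dy=0 .
\end{equation}

\subsection{Comparison with the finite model}

Let $\omega_t$ be the record of $\wh C^n$ up to time $t$. Let $\Gamma_0(y)$ be the value of $\Gamma(0,y,\cdot)$ on the constant record with state $1$. The next lemma accounts for the time that $C^n$ spends above $K$.

\begin{lemma}\label{lastexit}
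For each $y\le T$, up to an error $O(n^{-1/2})$,
\[
\E\big[\Gamma(y,y,\omega_y);C^n_y>K\big]=\Gamma_0(y)\,\E S^n_0(0,y)+\sum_{k=1}^K\E\int_0^yk\ind\{C^n_t=k\}\Gamma(t,y,\omega_t)S^n_k(t,y)\,dt .
\]
\end{lemma}

\begin{proof}
Let $\mc S_t$ be the set of vertices that do not burn in $(t,y]$. There are two ways to have $C^n_y>K$. In the first, $C^n_0>K$ and $p\in\mc S_0$, and then $\Gamma(y,y,\omega_y)=\Gamma_0(y)$. In the second, there is a unique time $t\le y$ at which an edge $\{i,j\}$ takes the cluster of $p$ from a size $k\le K$ to a size above $K$, with $i,j\in\mc S_t$. Then $\Gamma(y,y,\omega_y)=\Gamma(t,y,\omega_{t-})$.

For the second case, apply the Mecke formula \cite[Theorem 4.1]{LP} to the edge arrivals. The expected sum over arrivals becomes an integral against $dt/n$ for each pair $\{i,j\}$, evaluated in the system with that edge added at time $t$. In this system the cluster of $i$ is the union of the clusters of $i$ and $j$ in the original system, until that union is first struck. So the added edge does not affect the event $\{i,j\in\mc S_t\}$. The second case therefore contributes
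\[
\sum_{k=1}^K\E\int_0^yk\ind\{C^n_t=k,\ p\in\mc S_t\}\,\Gamma(t,y,\omega_t)\,V_k(t)\,dt+O(1/n),
\]
where $V_k(t)$ is the fraction of vertices that lie in $\mc S_t$ and in a cluster larger than $K-k$ at time $t$. The error accounts for $j$ lying in the cluster of $p$. The first case contributes $\Gamma_0(y)\E V_0(0)$.

These expressions depend only on the mergers and fires, so we may evaluate them in the particle representation. There $\mc S_t$ is the set of vertices above $\xi=\xi^n_y(t)$, and its mass is $1-q^n_y(t)$. Condition on $\mc F_t$ and apply \eqref{maximal} to the clusters of size at most $K$. For any $\mc F_t$-measurable weights with $|w_B|\le2m_B$,
\begin{equation}\label{small}
\Big\|\sum_{|B|\le K}w_B\big(\ind\{X_B>\xi\}-e^{-|B|\xi}\big)\Big\|_2\le An^{-1/2}.
\end{equation}
The supremum in \eqref{maximal} is what allows $\xi$ to depend on the heights. One use of \eqref{small} replaces $V_k(t)$ by $1-q^n_y(t)-\sum_{l\le K-k}v^n_l(t)e^{-l\xi}$. After averaging over $p\in[n]$, a second use replaces $\ind\{p\in\mc S_t\}$ by $e^{-k\xi}$.
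\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $G(t)=g_{\wh C^n_t}(t,\omega_t)$, so that $G(T)=f(\wh C^n)$. By \eqref{large},
\[
\E f(\wh C)=\E G(0)+\int_0^T\Gamma_0(y)S_0(0,y)\,dy .
\]
While $C^n_y>K$, the process $G$ has derivative $\Gamma(y,y,\omega_y)$, and it does not jump when the cluster burns. When $C^n_t=k\le K$, the size increases by $l$ at rate $k(v^n_l(t)-\frac kn\ind\{l=k\})$, and the cluster burns at rate $\lambda k$. By \eqref{backward}, the drift of $G$ is then
\[
k\sum_{l\le K-k}\delta_l(t)(g_{k+l}-g_1)-k\int_t^T\Gamma S_k\,dy+O(\eta).
\]
Combining these facts with Lemma \ref{lastexit}, and evaluating $g$ and $\Gamma$ at $\omega_t$, we get
\begin{align}
\E f(\wh C^n)-\E f(\wh C)={}&\sum_{k=1}^K\E\int_0^Tk\ind\{C^n_t=k\}\Big(\sum_{l\le K-k}\delta_l(t)(g_{k+l}-g_1)+\int_t^T\Gamma\,(S^n_k-S_k)\,dy\Big)dt\notag\\
&+\E\int_0^T\Gamma_0(y)(S^n_0-S_0)(0,y)\,dy+O(\eta).\label{comparison}
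\end{align}
Insert Lemmas \ref{densities} and \ref{expansion}, noting that $Z(0)=0$. The negligible terms contribute $O(\eta)$ by Proposition \ref{mass}. Thus \eqref{comparison} equals $\E\int_0^T(b_1+b_2)Z\,ds+O(\eta)$, where
\begin{align*}
b_1(t)&=\sum_{k=1}^Kk\ind\{C^n_t=k\}\Big(\ind\{k<K\}(g_{k+1}-g_1)(t,\omega_t)+\int_t^T\Gamma(t,y,\omega_t)\alpha_k(t,y)\,dy\Big),\\
b_2(y)&=\Gamma_0(y)\beta_0(0,y)+\sum_{k=1}^K\int_0^yk\ind\{C^n_t=k\}\Gamma(t,y,\omega_t)\beta_k(t,y)\,dt .
\end{align*}
Both are bounded by $A$, and $\E\int_0^T|Z|\,ds\le A\sqrt\eta$. This proves the first claim.

Now let $f$ be $1$-Lipschitz. Then every $g_k$ is $1$-Lipschitz in each jump time of $\omega$. Hence $g_k$ is $A$-Lipschitz in $t$ for $k\le K$, and by \eqref{Gamma} the function $\Gamma$ is $2$-Lipschitz in $t$. The case $k=1$ of \eqref{backward} reads
\[
\Gamma(t,y,\omega)=-\sum_{l<K}v_l(y)(g_{1+l}-g_1)(y,\omega^t)-\int_y^T\Gamma(t,y',\omega)S_1(y,y')\,dy' ,
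\]
and by \eqref{Gamma} and \eqref{large} this holds for every $y$. So $\Gamma$ is regular, uniformly in $\omega$. It follows that $|db_2|\le A\,d\nu$ and $|db_1|\le A(d\nu+dN)$, where $N$ counts the jumps of $C^n\wedge(K+1)$. Integrating by parts,
\[
\E\Big|\int_0^T(b_1+b_2)Z\,ds\Big|\le A\,\E J(T)+A\,\E\int_{(0,T]}|Y|\,dN .
\]
The upward jumps counted by $N$ have intensity at most $K$, and $Y$ is continuous and adapted. The downward jumps are burnings of $p$, and averaging the burnings over $p$ gives the measure $d\Phi^n$. So the last expectation is at most $\E\int_{(0,T]}|Y|(K\,dt+d\Phi^n)$. This is $O(\eta)$ by Proposition \ref{mass} and \eqref{cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $\epsilon\le1$. Take $K\ge1/\epsilon$. Any coupling of the two records extends to a coupling of $C^n$ and $C$, by sampling each process conditionally on its record.

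The first claim of Proposition \ref{weak} bounds the total variation distance between the records, so a maximal coupling gives (ii). By the second claim and Kantorovich-Rubinstein duality \cite[Section 11.8]{Du}, there is a coupling with $\E D(\wh C^n,\wh C)\le A\eta$. If $D<1$, the censored paths agree outside a set of times of measure at most $D$. If $D<\epsilon$, the piecewise linear time change that matches their jump times shows that $d_T(C^n,C)\le\epsilon$. Markov's inequality now gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{nomoment}]
In this proof $v$ is the solution started from the limiting vector $v(0)$. Let $v^{(n)}$ be the solution started from $v^n(0)$, and define $C^{(n)}$, $\Phi^{(n)}$, $\xi^{(n)}$ and $S^{(n)}_k$ from it. We show that $\wh C^{(n)}\to\wh C$ in total variation.

By Lemma \ref{compact} and uniqueness, $v^{(n)}\to v$ in $\ell^1$, locally uniformly on $(0,\infty)$. For $0<t<y$ the measures $d\Phi^{(n)}$ therefore converge weakly to $d\Phi$ on $[t,y]$. The curves $\xi^{(n)}_y$ are $1$-Lipschitz and their limit points solve \eqref{back} on $[t,y]$, so they converge to $\xi_y$. Hence $S^{(n)}_k(t,y)\to S_k(t,y)$ for $t>0$. For $k=0$, the $d\Phi$ terms coming from $q_y$ and $v_1$ in \eqref{Sdef} cancel. So $S_0$ and $S_0^{(n)}$ are $A$-Lipschitz in $t$, and the convergence extends to $S^{(n)}_0(0,y)$.

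For $C^{(n)}$, the identity in Lemma \ref{lastexit} holds exactly, with $S^{(n)}_k$, by Lemma \ref{Clemma}. Thus \eqref{comparison} holds with $C^{(n)}$, $v^{(n)}-v$ and $S^{(n)}$ in place of $C^n$, $\delta$ and $S^n$. The error $O(\eta)$ is replaced by $O(\sum_{k=2}^K|v^n_k(0)-v_k(0)|)$, which comes from $\E G(0)$. By bounded convergence the right side tends to $0$, uniformly over $|f|\le1$.

Together with Proposition \ref{weak}, this shows that $\wh C^n\to\wh C$ in total variation for every $K$ and $T$. Let $K$ and $T$ tend to infinity slowly enough with $n$, and take maximal couplings.
\end{proof}

\section{The Lower Bound}\label{lowersec}

Write $e_k(t)=\E\delta_k(t)$. By Lemma \ref{Clemma}, this is $\Prob[C^n_t=k]-\Prob[C_t=k]$. We will eliminate $e_1$ between the equations for $e_2$ and $e_3$. Two source terms remain, proportional to $\lambda$ and to $\E\delta_1^2$. The first lemma shows that they have the same sign.

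\begin{lemma}\label{sign}
There are absolute constants $t_0\ge4$ and $c_0>0$ such that every solution satisfies $v_2\ge c_0$ and $v_1v_3-v_2^2\ge c_0^2/4$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, $v_1(t)\ge\int_{t-3}^te^{-(t-s)}d\Phi(s)\ge e^{-3}/2$ for $t\ge3$. Since $\dot v_2=v_1^2-2v_2$, we get $v_2\ge c_0$ for $t\ge4$.

Let $w_k=e^{kt}v_k$. Then $w_1$ is nondecreasing, $\dot w_2=w_1^2$ and $\dot w_3=3w_1w_2$. Hence
\[
w_1(t)w_3(t)\ge3\int_0^tw_1^2w_2\,ds=\tfrac32\big(w_2(t)^2-w_2(0)^2\big).
\]
Thus $v_1v_3-v_2^2\ge\frac12v_2^2-\frac32e^{-4t}$.
\end{proof}

Take $T=T_0=t_0+7$ and $K=3$, so that all constants are now absolute. We write $c$ for positive constants. Let $I=[t_0+1,t_0+6]$ and $I'=[t_0+2,t_0+5]$. By Lemma \ref{apriori}, $\Phi$ is $4$-Lipschitz on $[1,\infty)$.

\begin{lemma}\label{variance}
There is $c_1>0$ such that, if $\eta$ is small enough and $\lambda\le c_1n^{-1/2}$, then $\E\int_IZ^2dt\ge c/(n\lambda)$.
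\end{lemma}

\begin{proof}
For $t\in I'$ and $h=\sqrt\eta$, monotonicity of $\wt\Phi$ gives
\[
\frac{Y(t)-Y(t-h)}h-4h\le Z(t)\le\frac{Y(t+h)-Y(t)}h+4h ,
\]
so $\E|Z(t)|\le A\sqrt\eta$. Since $\Phi$ increases by at least $1/2$ over $I'$, the expected mass burnt during $I'$ is at least $1/4$. That is,
\[
n\lambda\,\E\int_{I'}\sum_Bm_B^2\,dt\ge\frac14 .
\]
Apply Lemma \ref{nondominant} to each vertex between its burnings and average over the vertices. This shows that the clusters that are not dominant contribute at most $\int_0^TW_t\,dt+3n^{-1/2}(1+\Phi^n(T))$ to the integral, and this has mean $O(n^{-1/2})$. The dominant clusters have total mass at most $2M_t$, because the highest of them outweighs everything below it. So they contribute at most $2\int_{I'}M_t^2dt$.

By hypothesis $n^{-1/2}\le c_1/(n\lambda)$. For small $c_1$ we conclude that $\E\int_{I'}M_t^2dt\ge1/(16n\lambda)$. By Cauchy-Schwarz,
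\[
\E\sum_{t\in I'}\big(\Delta\Phi^n(t)\big)^3=n\lambda\,\E\int_{I'}\sum_Bm_B^4\,dt\ge n\lambda\,\E\int_{I'}M_t^4\,dt\ge\frac c{n\lambda}.
\]
By \eqref{cap}, after decreasing $c_1$, the same bound holds for $\wt\Phi$.

A jump of $Z$ of size $m>0$ increases $Z^3$ by at least $m^3/4$. Between jumps, $Z^3$ decreases at rate at most $12Z^2$. Let $\chi\ge0$ be smooth, supported in $I$ and equal to $1$ on $I'$. Then
\[
\frac14\sum_{t\in I'}\big(\Delta\wt\Phi(t)\big)^3\le\int_I\big(12\chi Z^2-\dot\chi Z^3\big)\,dt\le A\int_IZ^2dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take expectations in \eqref{finiteeq}. Since $1/n\le\eta^2$ and $e_2,e_3=O(\eta)$,
\begin{align*}
\dot e_2+2e_2&=2v_1e_1+\E\delta_1^2-2\lambda v_2+O(\eta^2),\\
\dot e_3+3e_3-3v_1e_2&=3v_2e_1+3\E[\delta_1\delta_2]-3\lambda v_3+O(\eta^2).
\end{align*}
Eliminating $e_1$ gives
\begin{multline}\label{eliminate}
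3v_2(\dot e_2+2e_2)-2v_1(\dot e_3+3e_3-3v_1e_2)\\
=3v_2\,\E\delta_1^2+6\lambda(v_1v_3-v_2^2)-6v_1\E[\delta_1\delta_2]+O(\eta^2).
\end{multline}
The mixed term is of lower order. Indeed,
\[
\E|\delta_1\delta_2|=\int_0^1\E\big[|\delta_2|;|\delta_1|>s\big]\,ds\le\|\delta_2\|_*\,(\E|\delta_1|)^{1/2},
\]
and the time integral of this is $O(\eta^{5/4})$ by Lemma \ref{densities} and Theorem \ref{hydro}.

Multiply \eqref{eliminate} by a smooth nonnegative function supported in $[t_0,T_0]$ and equal to $1$ on $I$, and integrate. On this interval $v_1$ and $v_2$ are $A$-Lipschitz, so we may integrate the left side by parts. With Lemma \ref{sign} this yields
\begin{equation}\label{almost}
\lambda+\E\int_I\delta_1^2\,dt\le A\int_0^{T_0}\big(|e_2|+|e_3|\big)\,dt+A\eta^{5/4}.
\end{equation}

We claim that the left side is at least $c\eta$ when $\eta$ is small. If $\lambda>c_1n^{-1/2}$, then $\lambda\ge c_1^2/(n\lambda)$ and the claim is clear. Otherwise we use Lemma \ref{variance}. The variable $\delta_1-Z$ is bounded and has weak $L^2$ norm $O(\eta)$, so $\E(\delta_1-Z)^2\le A\,\E|\delta_1-Z|^{3/2}\le A\eta^{3/2}$. Hence $\E\int_I\delta_1^2\,dt\ge c/(n\lambda)-A\eta^{3/2}$, and the claim follows again. For $\eta\le\eta_0$, we deduce from \eqref{almost} that
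\[
\int_0^{T_0}\max\{|e_2(t)|,|e_3(t)|\}\,dt\ge c\eta .
\]

In $E$, the points $2$ and $3$ are each at distance at least $1/12$ from every other point. So every coupling satisfies $\Prob[d_E(C^n_t,C_t)>\epsilon]\ge\max\{|e_2(t)|,|e_3(t)|\}$, which proves the first assertion. For the second, choose $T\le T_0$ at which this maximum is at least $c\eta/T_0$. Time changes fix the endpoint, so $d_T(C^n,C)\ge d_E(C^n_T,C_T)$.
\end{proof}

\end{document}
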